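\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pmat}{\operatorname{pm}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sP}{\mathsf{P}}

\title{Plethysm Coefficients and the Limits of Cyclic Sieving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every fixed partition $\rho$, it is determined whether the Schur coefficients of the plethysms $p_{\rho} \circ s_{\mu}$ have, up to sign, a combinatorial interpretation. Unless the polynomial hierarchy collapses, they have one if and only if $\rho$ is the cycle type of a regular element in the sense of Springer, that is, $\rho = (k^d)$ or $\rho = (k^d,1)$. For every other $\rho$, it is $\SP$-hard to find the sign of a coefficient or to approximate its absolute value, even when the partitions are written in unary. Thus the fixed-point formulas of Rush cannot be extended to any irregular cycle type.

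The same threshold governs the comparison of symmetric and exterior powers. The difference between the multiplicities of $V_{\lambda}$ in $\operatorname{Sym}^n(V_{\mu})$ and in $\wedge^n(V_{\mu})$, which Carr\'e and Leclerc described for $n=2$, has a combinatorial interpretation up to sign exactly when $n \leq 3$, under the same hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_{\mu}$ be the irreducible polynomial representation of $GL_m(\mathbb{C})$ with character $s_{\mu}$, where $m$ is large. The symmetric group $\mathfrak{S}_n$ permutes the factors of $V_{\mu}^{\otimes n}$, so it acts on each multiplicity space $\operatorname{Hom}_{GL_m}(V_{\lambda}, V_{\mu}^{\otimes n})$. The trace of a permutation of cycle type $\rho$ on this space is
\[ \chi_{\rho}(\mu,\lambda) := \langle p_{\rho} \circ s_{\mu}, s_{\lambda} \rangle. \]
Taken together, these traces determine the plethysm coefficients $\langle s_{\nu} \circ s_{\mu}, s_{\lambda} \rangle$ for all $\nu \vdash n$. Finding a combinatorial interpretation for the latter is Problem 9 on Stanley's list \cite{Stanley}.

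For $n=2$, Carr\'e and Leclerc \cite{Carre} described both the traces and the multiplicities by means of domino tableaux. Rush \cite{Rush}, building on Stembridge \cite{Stembridge} and Rhoades \cite{Rhoades}, showed that $|\chi_{(2)}(\mu,\lambda)|$ counts the fixed points of evacuation on a set of Littlewood--Richardson tableaux. He also showed that, for rectangular $\lambda$, the number $|\chi_{(k^d)}(\mu,\lambda)|$ counts the fixed points of a power of promotion. These formulas follow the pattern of the cyclic sieving phenomenon \cite{Reiner}, and they invite an attack on the plethysm problem one conjugacy class at a time.

In this article, we determine for which conjugacy classes a cancellation-free formula of any kind can exist. The answer is given by the elements with which cyclic sieving began, the regular elements of Springer \cite{Springer}.

\subsection{Plethysms}
We call a partition $\rho$ \textit{regular} if it has the form $(k^d)$ or $(k^d,1)$. These are the cycle types of the powers of an $n$-cycle or an $(n-1)$-cycle, which are the regular elements of $\mathfrak{S}_n$. All partitions of $n \leq 3$ are regular. The first irregular ones are $(2,1,1)$, $(2,1,1,1)$, $(3,1,1)$, and $(3,2)$.

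Following Pak \cite{Pak}, we take membership in $\SP$ as the formal meaning of a combinatorial interpretation. Throughout, $n$ and $\rho$ are fixed, and the input consists of $\mu$ and $\lambda$, written in unary. This convention makes the negative results as strong as possible.

\begin{thm} \label{main}
Let $\rho$ be a partition.
\begin{enumerate}
\item[(i)] If $\rho$ is regular, then $|\chi_{\rho}|$ belongs to $\SP$, and the sign of a nonzero value of $\chi_{\rho}$ can be found in polynomial time.
\item[(ii)] If $\rho$ is not regular, then each of the following problems is $\SP$-hard under polynomial-time Turing reductions:
\begin{itemize}
\item finding the sign of $\chi_{\rho}(\mu,\lambda)$, given that it is nonzero;
\item approximating $|\chi_{\rho}(\mu,\lambda)|$ within any fixed constant factor.
\end{itemize}
In particular, $|\chi_{\rho}|$ does not belong to $\SP$ unless the polynomial hierarchy collapses to its third level.
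\end{enumerate}
\end{thm}

Part (i) is a consequence of classical work of Littlewood \cite{Littlewood} and Farahat \cite{Farahat}. Part (ii) is new, as is the following statement about genuine multiplicities when $n \geq 4$.

\begin{thm} \label{mainsym}
Let $n \geq 2$, and let
\[ d_n(\mu,\lambda) := \langle h_n \circ s_{\mu}, s_{\lambda} \rangle - \langle e_n \circ s_{\mu}, s_{\lambda} \rangle \]
be the multiplicity of $V_{\lambda}$ in $\operatorname{Sym}^n(V_{\mu})$ minus its multiplicity in $\wedge^n(V_{\mu})$. If $n \leq 3$, then $d_n$ satisfies the conclusions of Theorem~\ref{main}(i). If $n \geq 4$, then $d_n$ satisfies the conclusions of Theorem~\ref{main}(ii).
\end{thm}

Let us say that a family of finite sets indexed by $(\mu,\lambda)$ is \textit{explicit} if their elements have polynomial size and can be recognized in polynomial time. The usual families of tableaux are explicit. The fixed points of a polynomial-time map on an explicit family form another explicit family, so we obtain the first corollary.

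\begin{cor}
Let $\rho$ be irregular. Unless the polynomial hierarchy collapses, $|\chi_{\rho}(\mu,\lambda)|$ is not the number of fixed points of any polynomial-time map on an explicit family of sets.
\end{cor}

The second corollary constrains every possible solution of Stanley's problem. It holds because the unmatched objects would be counted by $|d_n|$.

\begin{cor}
Let $n \geq 4$, and suppose that the multiplicities of $V_{\lambda}$ in $\operatorname{Sym}^n(V_{\mu})$ and in $\wedge^n(V_{\mu})$ are the cardinalities of two explicit families of sets. Unless the polynomial hierarchy collapses, there is no injection from the smaller set to the larger for which the unmatched objects can be recognized in polynomial time.
\end{cor}

\begin{rem}
We do not settle Stanley's problem itself. Our theorems concern traces and differences of multiplicities, and they leave open whether $\langle s_{\nu} \circ s_{\mu}, s_{\lambda} \rangle$ belongs to $\SP$. We also make no claim about the restriction of $\chi_{\rho}$ to rectangular $\lambda$.
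\end{rem}

\subsection{Complexity}
The closest earlier result is due to Ikenmeyer, Pak, and Panova \cite{IPP}. They proved that the absolute values of the irreducible characters of the symmetric groups are not in $\SP$ unless the polynomial hierarchy collapses. This is the case $\mu = (1)$ of our problem, but with $\rho$ as part of the input. Their reduction encodes an instance in the parts of $\rho$, so it says nothing about a fixed $\rho$. Theorem~\ref{main} shows that the obstruction is already present for a single transposition in $\mathfrak{S}_4$, and it identifies every conjugacy class in which the obstruction occurs.

For plethysm coefficients with unbounded outer partition, Fischer and Ikenmeyer \cite{Fischer} proved that evaluation is $\SP$-hard, and Christandl, Harrow, Panova, Posta, and Walter \cite{Christandl} proved membership in $\#\mathsf{BQP}$. Pak, Panova, and Swanson \cite{PPS} gave a positive rule for two-row $\lambda$.

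Hardness of exact evaluation is not what separates the two parts of Theorem~\ref{main}. Every Littlewood--Richardson coefficient is a value of $|\chi_{(2)}|$, and Panova has recently shown that these coefficients are $\SP$-complete in unary (see the account in \cite[Section 1.2]{Hodges}). What distinguishes the irregular classes is cancellation that cannot be removed. We do not use Panova's theorem.

\subsection{Operators}
Suppose that the rows of $\mu$ and $\lambda$ fall into widely separated blocks. We show that $\chi_{\rho}(\mu,\lambda)$ is then computed by a sequence of operators on the ring of symmetric functions, one for each block. This rests on a stability property of the kind studied by Brion \cite{Brion}.

For irregular $\rho$, the operators can produce arbitrary monomials in two different power sums $p_a$ and $p_b$. From such monomials we build a linear combination of two terms whose coefficient ratio is prescribed to exponential precision. A second sequence of operators, built from a bipartite graph, defines a linear functional, and an oracle for signs or approximations lets us locate its kernel. Interpolation then yields the number of perfect matchings of the graph.

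Locating a zero by bisection, with gadgets of exponential precision, is the strategy that Goldberg and Jerrum \cite{Goldberg} used for the sign of the Tutte polynomial. Interpolation in counting reductions goes back to Valiant, and our encoding of matchings by real and dummy items is modeled on the reduction to 4-\textsc{Partition} in Garey--Johnson \cite{Garey}.

Section 2 collects the background. In section 3, we construct the operators and the tunable linear combinations. In section 4, we prove Theorems~\ref{main} and \ref{mainsym}.

\section{Symmetric Function and Complexity Background}

Let $\Lambda = \mathbb{Q}[p_1, p_2, \ldots]$ be the ring of symmetric functions, with the Hall inner product. Our reference is Macdonald \cite[Chapter I]{Macdonald}. We have $p_{\rho} \circ s_{\mu} = \prod_l s_{\mu}(x_1^{\rho_l}, x_2^{\rho_l}, \ldots)$. Since $\chi_{\rho}(\mu,\lambda)$ is an integer, and is the trace of an operator of finite order on a space of dimension $\langle s_{\mu}^n, s_{\lambda} \rangle$,
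\begin{equation} \label{bound}
\chi_{\rho}(\mu,\lambda) = 0 \qquad \text{or} \qquad 1 \leq |\chi_{\rho}(\mu,\lambda)| \leq |\lambda|!.
\end{equation}

A \textit{monomial} in $\Lambda$ will always mean a product $p_{\pi}$ of power sums. We write $F^{\perp}$ for the adjoint of multiplication by $F$, so that $p_j^{\perp} = j \, \partial/\partial p_j$. The operator $\sum_m h_m^{\perp}$ is the substitution $p_j \mapsto p_j + 1$. Hence:
\begin{equation} \label{delete}
\parbox{0.8\textwidth}{$h_m^{\perp}$ acts on a monomial by deleting, in all possible ways, a set of factors whose indices sum to $m$.}
\end{equation}
We also use the Cauchy identity in the form
\begin{equation} \label{cauchy}
\Big\langle F, \ \exp \sum_{j \geq 1} t_j p_j / j \Big\rangle = F|_{p_j = t_j}.
\end{equation}

For $x = (x_1, \ldots, x_N)$, put $\overline{x} = (x_1^{-1}, \ldots, x_N^{-1})$ and $\Delta(x) = \prod_{r<s} (1 - x_s/x_r)$, and let $\CT$ denote the constant term. If $F$ is a symmetric Laurent polynomial and $\lambda \in \mathbb{Z}^N$ is weakly decreasing, then the multiplicity of $s_{\lambda}$ in $F$ is
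\begin{equation} \label{ct1}
\CT \, \Delta(x) x^{-\lambda} F(x) = \CT \, \Delta(x) s_{\lambda}(\overline{x}) F(x).
\end{equation}
Consequently, for $F, F' \in \Lambda$ with $\deg F \leq N$,
\begin{equation} \label{ct2}
\CT \, \Delta(x) F(x) F'(\overline{x}) = \langle F, F' \rangle.
\end{equation}

Let $\varphi_k$ be the adjoint of $F \mapsto p_k \circ F$. It is the ring homomorphism that sends $h_m$ to $h_{m/k}$ if $k$ divides $m$, and to $0$ otherwise.

\begin{thm}[Littlewood \cite{Littlewood}, Farahat \cite{Farahat}; cf. \cite{Macdonald}, I.5, Example 24] \label{quotient}
If the skew shape $\lambda/\tau$ cannot be removed from $\lambda$ by successively deleting $k$-ribbons, then $\varphi_k(s_{\lambda/\tau}) = 0$. Otherwise,
\[ \varphi_k(s_{\lambda/\tau}) = \epsilon_k(\lambda/\tau) \prod_{i=0}^{k-1} s_{\lambda^{(i)}/\tau^{(i)}}, \]
where $(\lambda^{(i)})$ and $(\tau^{(i)})$ are the $k$-quotients, and $\epsilon_k(\lambda/\tau)$ is $-1$ to the total height of the deleted ribbons.
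\end{thm}

The quotients and the sign can be computed in polynomial time on an abacus. Since $k$-quotients are arbitrary, every Schur function equals $\pm \varphi_k(s_{\beta})$ for some $\beta$.

To \textit{approximate} $z \geq 0$ \textit{within a factor} $C \geq 1$ is to output a rational number in $[z/C, Cz]$. We need three standard theorems of complexity theory.

\begin{thm} \label{standard}
\leavevmode
\begin{enumerate}
\item[(i)] \textnormal{(Valiant \cite{Valiant})} Counting the perfect matchings of a bipartite graph is $\SP$-hard.
\item[(ii)] \textnormal{(Stockmeyer \cite{Stockmeyer})} Every function in $\SP$ can be approximated within a factor $2$, with exponentially small failure probability, in randomized polynomial time with an $\mathsf{NP}$ oracle.
\item[(iii)] \textnormal{(Toda \cite{Toda})} The polynomial hierarchy $\mathsf{PH}$ is contained in $\mathsf{P}^{\SP}$.
\end{enumerate}
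\end{thm}

\begin{cor} \label{collapse}
If a function in $\SP$ is $\SP$-hard to approximate within a factor $2$, then $\mathsf{PH} \subseteq \mathsf{P}^{\SP} \subseteq \mathsf{BPP}^{\mathsf{NP}} \subseteq \Sigma_3^p$.
\end{cor}

\section{Operator Structure on Plethysm Coefficients}

Fix a partition $\rho$ of $n$. For $j \geq 1$, let
\[ f_j := \sum_{l \,:\, \rho_l \mid j} \rho_l \]
be the number of fixed points of the $j^{\text{th}}$ power of a permutation of cycle type $\rho$. Define ring endomorphisms $D$ and $E$ of $\Lambda$ by
\[ D(p_j) = f_j p_j, \qquad E(p_j) = (f_j - 1) p_j. \]

\subsection{Programs}

\begin{df} \label{program}
A \textit{block} is a pair $(G,\beta)$, where $G \in \Lambda$ and $\beta$ is a partition, of one of three kinds:
\begin{itemize}
\item a \textit{source} $(h_m, \varnothing)$;
\item a \textit{sink} $(1, \beta)$;
\item a \textit{seed} $(p_{\rho}, \varnothing)$ or $(p_{\rho}, (1))$.
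\end{itemize}
The block sends $\Phi \in \Lambda$ to the symmetric function of $U$ given by
\begin{equation} \label{blockop}
\Big[ s_{\beta}^{\perp} \big( G(X) \, \Phi(X,U) \big) \Big]_{p_j(X) = (f_j - 1) p_j(U)},
\end{equation}
where $X$ and $U$ are alphabets and $s_{\beta}^{\perp}$ acts on $X$.

A \textit{program} $\Pi$ is a sequence of blocks $(G_1,\beta_1), \ldots, (G_q,\beta_q)$, applied in this order. Its \textit{size} is $q + \sum_i (\deg G_i + |\beta_i|)$, and its \textit{output} is the image of $1$. It is \textit{balanced} if $\sum_i \deg G_i = \sum_i |\beta_i|$. In that case the output is a number, which we denote by $\val_{\rho}(\Pi)$.
\end{df}

The substitution in (\ref{blockop}) sends $p_j(X,U)$ to $f_j p_j(U)$. So a source acts by $\Phi \mapsto E(h_m) \, D\Phi$, and a sink acts by $\Phi \mapsto D s_{\beta}^{\perp} \Phi$. In particular, the empty sink acts as $D$. The same program can be run for any other $\sigma \vdash n$, by recomputing the $f_j$ and replacing $p_{\rho}$ with $p_{\sigma}$.

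\begin{prop} \label{realize}
From a balanced program $\Pi$ of size $W$, one can construct in polynomial time partitions $\mu$ and $\lambda$ with $|\lambda| = n|\mu| = O(W^5)$ such that $\chi_{\rho}(\mu,\lambda) = \val_{\rho}(\Pi)$. The same pair works for all partitions $\rho$ of $n$.
\end{prop}

\begin{proof}
Put $N = W$, $K = 2W^2 + 2$, and $K_i = (q+1-i)K$. To the $i^{\text{th}}$ block we attach vectors $\mu^i, \lambda^i \in \mathbb{Z}^N$. Let $\mu^i = (1,0,\ldots,0)$ for a seed, and $\mu^i = 0$ otherwise. Let $\lambda^i = (0,\ldots,0,-m)$ for the source $(h_m,\varnothing)$, and let $\lambda^i$ be $\beta_i$ padded with zeroes otherwise. In every case,
\begin{equation} \label{blockweights}
(p_{\rho} \circ s_{\mu^i})(x) \, s_{\lambda^i}(\overline{x}) = G_i(x) \, s_{\beta_i}(\overline{x}).
\end{equation}
Let $\mu$ be the concatenation of the vectors $\mu^i + (K_i, \ldots, K_i)$, and let $\lambda$ be the concatenation of the vectors $\lambda^i + (nK_i, \ldots, nK_i)$. These are partitions with $qN$ parts and of the stated size.

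Divide $qN$ variables $x$ into consecutive groups $x^1, \ldots, x^q$ of $N$ variables each. Grade the Laurent polynomials by giving the variables of $x^i$ the \textit{level} $i$, and complete in the direction of increasing level. Then
\[ \Delta(x) = Q(x) \prod_i \Delta(x^i), \qquad \text{where} \quad Q(x) := \prod_{i<i'} \ \prod_{y \in x^i, \, z \in x^{i'}} (1 - z/y). \]
Each $\Delta(x^i)$ is homogeneous of level $0$. The factor $Q$ is $1$ plus terms of positive level, so it is invertible.

Let $\ell_0$ be the level of $x^{\mu}$, and let $\tau = (qN-1, \ldots, 1, 0)$. Consider Weyl's formula
\[ \Delta(x) s_{\mu}(x) = \sum_{g \in \mathfrak{S}_{qN}} \operatorname{sgn}(g) \, x^{g(\mu + \tau) - \tau}. \]
The level of $x^{\gamma}$ is $q|\gamma| - \sum_{i<q} (\gamma_1 + \cdots + \gamma_{iN})$. Permuting $\mu + \tau$ cannot increase any of these partial sums. If $g$ does not preserve the groups, then one of them drops by at least $K$. The terms for which $g$ preserves the groups have level $\ell_0$, and they are given by Weyl's formula within each group. Dividing by $\Delta(x)$, we obtain
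\[ s_{\mu}(x) = Q(x)^{-1} \prod_i (x^i_1 \cdots x^i_N)^{K_i} s_{\mu^i}(x^i) + (\text{terms of level at least } \ell_0 + K). \]
Now replace $x$ with $x^{\rho_l}$ and multiply over $l$. The error terms in the product have level at least $n\ell_0 + K$. The level of $x^{\lambda}$ is at most $n\ell_0 + W^2$, so they do not contribute to the coefficient of $x^{\lambda}$ in $\Delta(x) (p_{\rho} \circ s_{\mu})(x)$.

Observe that
\[ \frac{1-z}{\prod_l (1 - z^{\rho_l})} = \exp \sum_{j \geq 1} \frac{f_j - 1}{j} z^j. \]
Writing $U_i = (x^{i+1}, \ldots, x^q)$ and using (\ref{ct1}) and (\ref{blockweights}) in each group, we find that
\[ \chi_{\rho}(\mu,\lambda) = \CT \prod_{i=1}^q \Big( \Delta(x^i) \, G_i(x^i) \, s_{\beta_i}(\overline{x^i}) \, \exp \sum_{j \geq 1} \frac{f_j - 1}{j} \, p_j(U_i) \, p_j(\overline{x^i}) \Big). \]
Take the constant terms in $x^1, x^2, \ldots$ successively. Suppose that the first $i-1$ factors have produced $\Phi(U_{i-1}) = \Phi(x^i, U_i)$, where $\Phi$ is the output of the first $i-1$ blocks. The degree of $G_i \Phi$ is at most $N$. By (\ref{ct2}) and (\ref{cauchy}), the constant term in $x^i$ is therefore the expression (\ref{blockop}), evaluated at $U = U_i$. After $q$ steps we arrive at $\val_{\rho}(\Pi)$.
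\end{proof}

\subsection{Irregular cycle types}
For the rest of this section, $\rho$ is irregular. Set
\[ J := \{ j : f_j \geq 2 \}, \qquad \Lambda_J := \mathbb{Q}[p_j : j \in J], \qquad a := \min J, \qquad b := \rho_1. \]
Every part of $\rho$ that is at least $2$ lies in $J$, and $1 \in J$ if and only if $\rho$ has at least two parts equal to $1$. The number $a$ is itself a part of $\rho$. An irregular partition has either two distinct parts that are at least $2$, or one such part and two parts equal to $1$. In both cases,
\[ a < b. \]
This inequality is the consequence of irregularity on which the proof depends.

We use three kinds of operators on $\Lambda_J$, each realized by a program.
\begin{itemize}
\item A source followed by an empty sink gives $\sA_m \colon \Phi \mapsto \widetilde{h}_m \, D^2 \Phi$, where $\widetilde{h}_m := DE(h_m)$. The number $f_j(f_j - 1)$ is positive for $j \in J$ and zero otherwise. So $\widetilde{h}_m$ is a combination, with positive coefficients, of all the monomials of degree $m$ in $\Lambda_J$.
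\item A sink gives $\sS_{\beta} := D s_{\beta}^{\perp}$.
\item Let $\rho^{\circ}$ consist of the parts of $\rho$ that lie in $J$. Use the seed $(p_{\rho}, (1))$ if $\rho$ has exactly one part equal to $1$, and the seed $(p_{\rho}, \varnothing)$ otherwise. In the first case $p_1$ does not occur in $\Lambda_J$, so in both cases (\ref{blockop}) gives $\sP \colon \Phi \mapsto E(p_{\rho^{\circ}}) \, D\Phi$. Here $E(p_{\rho^{\circ}})$ is a positive multiple of $p_{\rho^{\circ}}$.
\end{itemize}
On $\Lambda_J$, the operator $D$ rescales each monomial by a positive number. Since $a = \min J$, the element $\widetilde{h}_a$ is a positive multiple of $p_a$, and $\sS_{(a)}$ acts as $D \, \partial/\partial p_a$.

\begin{lem} \label{monomials}
For all $i, j \geq 0$, there is a program of size $O(i+j)$ whose output is a positive multiple of $p_a^i p_b^j$.
\end{lem}

\begin{proof}
Applying $\sP$ to $1$ a total of $j$ times gives a positive multiple of $(p_{\rho^{\circ}})^j$. If $c$ is the smallest index that occurs in a monomial, then by (\ref{delete}) the operator $\sS_{(c)}$ removes one factor $p_c$, up to a positive scalar. Remove factors in increasing order of index until only $p_b^j$ remains. Then apply $\sA_a$ a total of $i$ times.
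\end{proof}

\subsection{Digits}
Let $v \neq w$ be positive integers. Put $L = \operatorname{lcm}(v,w)$, $v' = L/v$, and $w' = L/w$.

\begin{df}
Let $\beta \vdash kL$. Let $c(\beta)$ and $c'(\beta)$ be the coefficients of $p_v^{kv'}$ and $p_v^{(k-1)v'} p_w^{w'}$, respectively, in the power-sum expansion of $s_{\beta}$, with $c'(\varnothing) := 0$. If $c(\beta) \neq 0$, then $\delta(\beta) := c'(\beta)/c(\beta)$ is the \textit{digit} of $\beta$.
\end{df}

We write $(m)_r = m(m-1) \cdots (m-r+1)$.

\begin{lem} \label{digits}
The digits of the rows $(kL)$, for $k \geq 0$, are a positive constant times $(kv')_{v'}$. The set of all digits is unbounded below.
\end{lem}

\begin{proof}
Let $\sigma_{v,w} \colon \Lambda \to \mathbb{Q}[\xi,\eta]$ be the homomorphism with $p_v \mapsto v\xi$, $p_w \mapsto w\eta$, and $p_j \mapsto 0$ for all other $j$. Then
\[ \sum_m \sigma_{v,w}(h_m) z^m = \exp(\xi z^v + \eta z^w). \]
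After multiplication by a fixed positive constant, $\delta(\beta)$ is the coefficient of $\xi^{(k-1)v'} \eta^{w'}$ in $\sigma_{v,w}(s_{\beta})$ divided by the coefficient of $\xi^{kv'}$. We use this normalization. For the row $(kL)$, the quotient is $(kv')_{v'}/w'!$, which proves the first claim.

If $g = \gcd(v,w)$, then $\sigma_{v,w} = \sigma_{v/g,w/g} \circ \varphi_g$. Every Schur function is $\pm\varphi_g(s_{\beta})$ for some $\beta$, so for the second claim we may assume that $g = 1$. Then $v' = w$ and $w' = v$.

\textit{Case $v = 1$.} The coefficient of $\xi^{|\beta|}$ is positive for every $\beta$. The hook $\kappa = (w-1,1)$ has a negative digit, because its character takes the value $-1$ on a $w$-cycle. Our quotient of coefficients is additive on products, so it equals $m\delta(\kappa)$ for $s_{\kappa}^m$. It is also a weighted average of the digits of the Schur constituents of $s_{\kappa}^m$. One of these digits is therefore at most $m\delta(\kappa)$.

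\textit{Case $v = 2$.} Here $w$ is odd. Conjugating a partition replaces $(\xi,\eta)$ with $(-\xi,\eta)$, which multiplies its digit by $(-1)^w = -1$. So the digits of the columns are unbounded below.

\textit{Case $v \geq 3$.} Let $m$ be a large multiple of $w$, and let $\beta = (vm,vm)$, so that $s_{\beta} = h_{vm}^2 - h_{vm+1} h_{vm-1}$. Choose $0 < i < v$ and $r \geq 0$ with $iw = vr + 1$. Then
\begin{align*}
m! \, \sigma_{v,w}(h_{vm}) &= \xi^m + \frac{(m)_w}{v!} \, \xi^{m-w} \eta^v + O(\eta^{2v}), \\
m! \, \sigma_{v,w}(h_{vm+1}) &= \frac{(m)_r}{i!} \, \xi^{m-r} \eta^i + O(\eta^{v+i}), \\
m! \, \sigma_{v,w}(h_{vm-1}) &= \frac{(m)_{w-r}}{(v-i)!} \, \xi^{m-w+r} \eta^{v-i} + O(\eta^{2v-i}).
\end{align*}
Hence
\[ \delta(\beta) = \frac{2(m)_w - \binom{v}{i} (m)_r (m)_{w-r}}{v!}. \]
Since $\binom{v}{i} \geq 3$, this tends to $-\infty$.
\end{proof}

From now on, $L = \operatorname{lcm}(a,b)$, $a' = L/a$, and $b' = L/b$. The next proposition is the source of all the cancellation.

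\begin{prop} \label{tuning}
Fix $R_0 > 0$. Given a rational number $r \in [0,R_0]$ and a positive integer $T$, one can compute rational numbers $\kappa \neq 0$ and $r'$ with $|r' - r| \leq 2^{-T}$, together with a program of size $O(T)$ whose output is
\[ \kappa \, \big( p_b^{b'} - r' p_a^{a'} \big). \]
The running time is polynomial in $T$ and the bit length of $r$.
\end{prop}

\begin{proof}
Name the two indices $\{v,w\} = \{a,b\}$ so that
\[ \theta_0 := f_v^{v'} / f_w^{w'} \leq 1, \]
choosing $w = a$ in case of equality. Put $P_{i,j} = (p_v/v)^i (p_w/w)^j / (i! \, j!)$, so that $p_v^{\perp}$ and $p_w^{\perp}$ lower $i$ and $j$, respectively, with coefficient $1$. For $s \geq 1$, let
\[ X_s := P_{sv', \, 0}, \qquad Y_s := P_{(s-1)v', \, w'}. \]
We call a nonzero multiple of $Y_s + zX_s$ a \textit{state of ratio} $z$.

Let $\beta \vdash kL$ with $k < s$ and $c(\beta) \neq 0$. If $p_v^i p_w^j$ has degree $kL$, then $w'$ divides $j$. It follows that
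\[ s_{\beta}^{\perp} X_s = c(\beta) X_{s-k}, \qquad s_{\beta}^{\perp} Y_s = c(\beta) Y_{s-k} + c'(\beta) X_{s-k}. \]
The operator $D$ multiplies ratios by $\theta_0$. So $\sS_{\beta}$ changes the ratio $z$ to $\theta_0(z + \delta(\beta))$.

If $\theta_0 < 1$, put $\theta = \theta_0$. If $\theta_0 = 1$, follow each $\sS_{\beta}$ with $\sS_{(a)} \sA_a$. In this case $w = a$ and $D$ does not change ratios, so the additional operator acts on ratios as $\Phi \mapsto \partial(p_a \Phi)/\partial p_a$ does. It divides them by $w'+1$, and we put $\theta = 1/(w'+1)$. In either case, each digit $\delta$ gives an operation
\[ z \mapsto \theta(z + \delta), \qquad \text{where } 0 < \theta < 1. \]

Fix $R_1 > 0$. We claim that every rational $z \in [-R_1,R_1]$ can be approximated by the ratio of an output with $s = 1$. By Lemma~\ref{digits}, we may fix a digit $\delta_1 \leq -R_1/\theta$. Then $z_1 := z/\theta - \delta_1$ lies in $[0,R]$, provided that the constant $R$ is large enough. The row digits start at $0$, increase, and grow polynomially. So, enlarging $R$, we may also assume that every point of $[0,R/\theta]$ lies at most $R$ above some row digit. Given $z_i \in [0,R]$, let $\delta_{i+1}$ be the largest row digit not exceeding $z_i/\theta$, and put $z_{i+1} := z_i/\theta - \delta_{i+1} \in [0,R]$. Then
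\[ z = \theta \delta_1 + \theta^2 \delta_2 + \cdots + \theta^m \delta_m + \theta^m z_m. \]
Let $\delta_i$ be the digit of a partition of $k_i L$, and put $s = 1 + k_1 + \cdots + k_m$. Prepare a multiple of $Y_s$ by Lemma~\ref{monomials}, and apply the operations for $\delta_m, \ldots, \delta_1$ in this order. The output is a multiple of $Y_1 + z'X_1$ with $|z' - z| \leq R\theta^m$. Only a fixed finite set of partitions is used, so the program has size $O(m)$. Every intermediate result has at most two monomials, so the output is computable in polynomial time. This proves the claim.

If $v = a$, the proposition follows. If $v = b$, the claim gives multiples of $p_a^{a'} + z p_b^{b'}$ for bounded $z$, and we append the operator $\sS_{(L)} \sA_a^{a'}$. By (\ref{delete}), it acts by
\[ p_b^{b'} \mapsto \alpha_1 p_b^{b'} + \alpha_2 p_a^{a'}, \qquad p_a^{a'} \mapsto \alpha_3 p_a^{a'}, \]
with positive constants $\alpha_1, \alpha_2, \alpha_3$. It sends $p_a^{a'} + z p_b^{b'}$ to a nonzero multiple of $p_b^{b'} - r p_a^{a'}$ exactly when $z = -\alpha_3/(\alpha_2 + \alpha_1 r)$. For $r \in [0,R_0]$, this value of $z$ stays in a fixed compact interval that avoids $0$. Near that interval, $r$ is a Lipschitz function of $z$, so the proposition follows in this case too.
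\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{mainsym}}

\subsection{Proof of Theorem~\ref{main}}

Suppose first that $\rho$ is regular. Put $\tau = \varnothing$ if $\rho = (k^d)$, and $\tau = \mu$ if $\rho = (k^d,1)$. Then
\[ \chi_{\rho}(\mu,\lambda) = \langle p_k \circ s_{\mu}^d, s_{\lambda/\tau} \rangle = \langle s_{\mu}^d, \varphi_k(s_{\lambda/\tau}) \rangle. \]
By Theorem~\ref{quotient}, this is either zero for a reason that can be checked in polynomial time, or $\epsilon_k(\lambda/\tau)$ times the inner product of $s_{\mu}^d$ with a skew Schur function. That inner product counts $d$-tuples of Littlewood--Richardson tableaux of content $\mu$ that successively fill the skew shape. This proves (i).

Now let $\rho$ be irregular. We show how to count perfect matchings in polynomial time, given an oracle for either problem in (ii). Every query will come from a balanced program by way of Proposition~\ref{realize}.

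Let $o$ be the least common multiple of the parts of $\rho$. Then $f_j$ depends only on $j$ modulo $o$, and $L$ divides $o$. Put
\[ f_* := \min_{j \in J} f_j \geq 2, \]
choose $k \in J$ with $f_k = f_*$, and set $u := k + o$. Then $f_u = f_*$, and $u - L$ is $k$ plus a nonnegative multiple of $a$. We call $\prod_i f_{\pi_i}$ the \textit{weight} of the monomial $p_{\pi} \in \Lambda_J$. A monomial with at least two factors has weight at least $f_*^2 > f_*$.

Define
\[ \Gamma := \sS_{(a)}^{a'} \sA_u, \qquad \Phi_0 := \Gamma(p_a^{a'}), \qquad \Phi_1 := \Gamma(p_b^{b'}). \]
These are fixed elements of degree $u$ with nonnegative coefficients. Every monomial of degree $u$ in $\Lambda_J$ occurs in $\Phi_0$. The monomials of $\Phi_1$ are those of $p_b^{b'} \, \partial^{a'} \widetilde{h}_u / \partial p_a^{a'}$. So $\Phi_1$ is nonzero, and each of its monomials has at least two factors. We conclude that there are constants $R_0 > 0$ and $\gamma > 1$ with the following properties.
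\begin{enumerate}
\item[(a)] $R_0 \Phi_0 - \Phi_1$ has nonnegative coefficients.
\item[(b)] The least weight of a monomial is $f_*$ in $\Phi_0$ and $\gamma f_*$ in $\Phi_1$.
\end{enumerate}

Let $G$ be a bipartite graph with vertex classes $\{y_1, \ldots, y_m\}$ and $\{z_1, \ldots, z_m\}$ and with $M$ edges. Write $\pmat(G)$ for the number of its perfect matchings, and $\pmat(G;e)$ for the number that contain the edge $e$. We may assume that $\pmat(G) > 0$, since this can be tested in polynomial time. Choose an edge $e_0$ at $y_1$ that lies in a perfect matching.

To each vertex of degree $d$ we attach one \textit{real item} and $d-1$ \textit{dummy items}, making $2M$ items in all. To each edge we attach a \textit{bin}. Their \textit{codes} are as follows.
\[
\begin{array}{c|c|c}
 & \text{real item} & \text{dummy item} \\ \hline
y_i & 3(i-1) & 3(i-1)+1 \\
z_j & 6mj+1 & 6mj
\end{array}
\qquad \text{bin of } y_i z_j \colon \ 3(i-1) + 6mj + 1.
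\]
A \textit{packing} places two items in each bin so that their codes sum to the code of the bin.

\begin{lem} \label{packings}
The number of packings in which the real item of $y_1$ lies in the bin of an edge $e$ is zero unless $e$ contains $y_1$. In that case it is $\pmat(G;e) \prod_{x} (\deg x - 1)!$, where the product runs over all vertices.
\end{lem}

\begin{proof}
The codes of two $y$-items sum to less than $6m$, so no bin holds two of them. There are $M$ items of each class and $M$ bins, so every bin holds one item of each class. Dividing by $6m$ with remainder and then by $3$, we see that the bin of $y_i z_j$ holds an item of $y_i$ and an item of $z_j$, and that they are both real or both dummy. So the bins with real items form a perfect matching. Given any perfect matching, the dummy items at each vertex can be distributed freely among its other edges.
\end{proof}

Let $H$ be the least multiple of $o$ that exceeds $2Mu$. Give an item of code $c$ the \textit{size} $u + Hc$, and give a bin of code $c$ the size $2u + Hc$. The real item of $y_1$ has size $u$. Its role will be played by an input $\Phi \in \Lambda_J$ of degree $u$, and we call the other $2M-1$ items \textit{ordinary}. Order the bins so that the bin of $e_0$ comes last. For $t \geq 0$ and $\varepsilon \in \{0,1\}$, let $Z_t^{\varepsilon}(\Phi)$ be the result of the following operations on $\Phi$:
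\begin{enumerate}
\item apply $\sA_s$ for each ordinary item, where $s$ is its size;
\item apply $D^t$;
\item apply $\sS_{(s)}$ for each bin in order, where $s$ is its size, inserting $D^{\varepsilon}$ just before the last bin.
\end{enumerate}
The items and the bins have the same total size $S$, so $Z_t^{\varepsilon}(\Phi)$ is a number. Let $\tau(e)$ be the number of applications of $D$ in step (3) that precede the skewing for the bin of $e$. Then $\tau(e_0) = M - 1 + \varepsilon$, and the other values of $\tau$ do not depend on $\varepsilon$.

Let $\mathcal{B}$ be the set of products of at most $S$ numbers from $\{f_j : j \in J\}$. It has at most $(S+1)^n$ elements. An \textit{exponential sum} is a function $t \mapsto \sum_B c_B B^t$ with finitely many distinct positive bases $B$. If it is nonzero, its \textit{lowest coefficient} is $c_B$ for the least $B$ with $c_B \neq 0$. Lowest coefficients are multiplicative.

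\begin{lem} \label{lowest}
For $i = 0,1$, the function $t \mapsto Z_t^{\varepsilon}(\Phi_i)$ is a nonzero exponential sum with bases in $\mathcal{B}$ and nonnegative coefficients. The lowest coefficient for $\Phi_1$ divided by the lowest coefficient for $\Phi_0$ is
\begin{equation} \label{ratio}
C_0 \, \gamma^{4M-2} \sum_{e \ni y_1} \gamma^{\tau(e)} \, \frac{\pmat(G;e)}{\pmat(G)},
\end{equation}
where $C_0$ is a positive rational number that depends only on $\rho$.
\end{lem}

\begin{proof}
Let $\Phi$ be $\Phi_0$ or $\Phi_1$. By (\ref{delete}), $Z_t^{\varepsilon}(\Phi)$ is a sum of positive terms, one for each way to make the following choices:
\begin{itemize}
\item a monomial of $\Phi$;
\item a monomial of $\widetilde{h}_s$ for each ordinary item, where $s$ is its size;
\item a distribution of all the factors of these monomials among the bins, such that the indices in each bin sum to its size.
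\end{itemize}
The term is the product of the coefficients of the chosen monomials, times a factor $f_j$ whenever $D$ is applied while a factor $p_j$ is present. Its dependence on $t$ is $B^t$, where $B \in \mathcal{B}$ is the product of the weights of the chosen monomials.

Let $\omega$ be the least weight of a monomial of $\Phi$. The size $s$ of each item is congruent to $u$ modulo $o$, so $p_s$ is the only monomial of $\widetilde{h}_s$ with the least possible weight $f_*$. Thus $B \geq \omega f_*^{2M-1}$. Equality holds exactly when the monomial of $\Phi$ has weight $\omega$ and each ordinary item contributes a single factor.

Consider a term for which equality holds. Suppose that a bin receives $c$ ordinary items, together with factors from $\Phi$ whose indices sum to $s'$, where $0 \leq s' \leq u$. Then $cu + s' \equiv 2u \pmod{H}$. Both sides are less than $H$, so $(c,s')$ is $(2,0)$ or $(1,u)$. The monomial of $\Phi$ therefore goes whole into one bin, and the distributions are exactly the packings. By Lemma~\ref{packings}, at least one packing exists.

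Suppose that the monomial of $\Phi$ goes into the bin of $e$. In step (1), it meets $D$ exactly $2(2M-1)$ times, and the contribution of the ordinary items does not depend on the packing or on $\Phi$. In step (3), the monomial of $\Phi$ contributes $\omega^{\tau(e)}$, and the ordinary items contribute $f_*$ to the power $2\sum_{e'} \tau(e') - \tau(e)$. So the lowest coefficient is
\[ C' \, \kappa(\Phi) \, \omega^{4M-2} \sum_{e \ni y_1} (\omega/f_*)^{\tau(e)} \pmat(G;e). \]
Here $C' > 0$ does not depend on $\Phi$, and $\kappa(\Phi)$ is the sum of the coefficients of the monomials of weight $\omega$ in $\Phi$. By (b), $\omega/f_*$ equals $1$ for $\Phi_0$ and $\gamma$ for $\Phi_1$. This gives (\ref{ratio}), with $C_0 = \kappa(\Phi_1)/\kappa(\Phi_0)$.
\end{proof}

We now bring in the oracle.

\begin{lem} \label{search}
With either oracle, the quotient $r_t := Z_t^{\varepsilon}(\Phi_1) / Z_t^{\varepsilon}(\Phi_0)$ can be computed exactly in time polynomial in $M$ and $t$.
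\end{lem}

\begin{proof}
The functional $Z_t^{\varepsilon}$ is nonnegative on monomials, so (a) gives $r_t \in [0,R_0]$. By Lemma~\ref{monomials}, the numerator and denominator of $r_t$ are fixed rational multiples of the values of two balanced programs of polynomial size. By Proposition~\ref{realize} and (\ref{bound}), the bit length of $r_t$ is bounded by a known polynomial. So it suffices to find polynomially many binary digits of $r_t$, after which continued fractions recover it exactly.

Take a program from Proposition~\ref{tuning}, and follow it with $\Gamma$ and with steps (1)--(3). This is a balanced program with value
\[ \kappa \, Z_t^{\varepsilon}(\Phi_0) \, (r_t - r'). \]
The numbers $\kappa$ and $r'$ are known, and the factor $Z_t^{\varepsilon}(\Phi_0)$ is positive and independent of $r'$. Suppose that $r_t$ is known to lie in an interval $I \subseteq [0,R_0]$ of length $\eta$.

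With the sign oracle, take $r'$ within $\eta/10$ of the midpoint of $I$. The answer tells us that $r_t \geq r'$ or that $r_t \leq r'$. (If the value is zero, both statements are true, so any answer is correct.) The interval shrinks to length at most $3\eta/5$.

With an oracle that approximates within a factor $C$, choose a bounded number of values $r'$ such that every point of $I$ is within $\eta/(8C^2)$ of one of them. For each of them, divide the answer by $|\kappa|$, and select the value $r'$ for which the result is least. It satisfies $|r_t - r'| \leq \eta/8$, so the interval shrinks to length at most $\eta/4$.

In both cases, polynomially many rounds suffice, and every program used has polynomial size.
\end{proof}

We can now finish the proof. Fix $\varepsilon$, and compute $r_t$ for $0 \leq t < |\mathcal{B}|^2$. By linear algebra, find exponential sums $F_0$ and $F_1$ with bases in $\mathcal{B}$, not both zero, such that $F_1(t) = r_t F_0(t)$ for these values of $t$. Such a pair exists by Lemma~\ref{lowest}. The exponential sum
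\[ F_1(t) \, Z_t^{\varepsilon}(\Phi_0) - F_0(t) \, Z_t^{\varepsilon}(\Phi_1) \]
has at most $|\mathcal{B}|^2$ bases and vanishes at $|\mathcal{B}|^2$ consecutive integers. By the Vandermonde determinant, it is identically zero. Hence $F_0$ and $F_1$ are both nonzero, and the lowest coefficient of $F_1$ divided by that of $F_0$ is the number (\ref{ratio}).

Subtract the result for $\varepsilon = 0$ from the result for $\varepsilon = 1$. The difference is
\[ C_0 \, \gamma^{5M-3} (\gamma - 1) \, \frac{\pmat(G;e_0)}{\pmat(G)}. \]
So we know the positive number $\pmat(G;e_0)/\pmat(G)$. Its numerator counts the perfect matchings of the graph obtained from $G$ by deleting the endpoints of $e_0$. Repeating the procedure $m$ times and multiplying the results, we obtain $1/\pmat(G)$.

By Theorem~\ref{standard}(i), both problems in (ii) are $\SP$-hard. The last assertion follows from Corollary~\ref{collapse}. \qed

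\subsection{Proof of Theorem~\ref{mainsym}}

We have $h_2 - e_2 = p_2$ and $h_3 - e_3 = p_2 p_1$, so the cases $n \leq 3$ follow from Theorem~\ref{main}(i). For $n \geq 4$, we prove a more general statement.

\begin{prop} \label{general}
Fix $F = \sum_{\sigma \vdash n} c_{\sigma} p_{\sigma} \in \Lambda$. Suppose that, among the partitions $\sigma$ with $c_{\sigma} \neq 0$, a single partition $\rho$ has the greatest number of parts equal to $1$. Suppose also that this number is at least $2$ and that $\rho \neq (1^n)$. Then $\langle F \circ s_{\mu}, s_{\lambda} \rangle$ satisfies the conclusions of Theorem~\ref{main}(ii).
\end{prop}

\begin{proof}
The partition $\rho$ is irregular. It suffices to simulate the two oracles for $\chi_{\rho}$ on the pairs $(\mu,\lambda)$ that come from balanced programs $\Pi$.

Let $\Psi$ be the program that consists of the source $(h_1,\varnothing)$, an empty sink, and the sink $(1,(1))$. If $\sigma$ has $m_1$ parts equal to $1$, then
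\[ \psi(\sigma) := \val_{\sigma}(\Psi) = m_1(m_1 - 1). \]
So $\psi(\rho) > \psi(\sigma) \geq 0$ for every other $\sigma$ with $c_{\sigma} \neq 0$. Let $(\mu',\lambda')$ be the pair attached to $\Pi$ followed by $T$ copies of $\Psi$. Proposition~\ref{realize} applies to all $\sigma \vdash n$ at once, so
\[ z := \frac{\langle F \circ s_{\mu'}, s_{\lambda'} \rangle}{c_{\rho} \, \psi(\rho)^T} = \chi_{\rho}(\mu,\lambda) + \sum_{\sigma \neq \rho} \frac{c_{\sigma}}{c_{\rho}} \Big( \frac{\psi(\sigma)}{\psi(\rho)} \Big)^T \chi_{\sigma}(\mu,\lambda). \]
Fix $C \geq 1$. By (\ref{bound}), some $T$ of polynomial size makes the last sum at most $1/(4C^2)$ in absolute value. If $\chi_{\rho}(\mu,\lambda)$ is nonzero, then $z$ has the same sign, so the sign oracle is simulated.

An approximation to $|z|$ within a factor $C$ is at most $1/(4C)$ when $\chi_{\rho}(\mu,\lambda) = 0$, and at least $3/(4C)$ otherwise. In the second case, it approximates $|\chi_{\rho}(\mu,\lambda)|$ within a factor $2C$. So the approximation oracle is simulated as well, and Corollary~\ref{collapse} applies as before.
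\end{proof}

The power sums that occur in $h_n - e_n$ are those indexed by the cycle types of the odd permutations. Among them, $\rho = (2,1^{n-2})$ is the only one with $n-2$ parts equal to $1$, and none has more. For $n \geq 4$, Proposition~\ref{general} applies, and Theorem~\ref{mainsym} follows. \qed

\begin{rem}
Proposition~\ref{general} applies equally to $s_{\nu} - s_{\nu'}$ whenever $\nu, \nu' \vdash n \geq 4$ index two irreducible representations of $\mathfrak{S}_n$ that have the same dimension and different traces at a transposition. For every such pair, it is $\SP$-hard to decide which of the plethysm coefficients $\langle s_{\nu} \circ s_{\mu}, s_{\lambda} \rangle$ and $\langle s_{\nu'} \circ s_{\mu}, s_{\lambda} \rangle$ is larger.
\end{rem}

\end{document}
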